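\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ret}{\operatorname{ret}}

\numberwithin{equation}{section}

\begin{document}

\title[Domination of Dunford-Pettis operators]
{Domination of Dunford-Pettis operators, and weakly compact channels on the hyperfinite factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Domination Problem for Dunford-Pettis operators between $C^*$-algebras, and between preduals of von Neumann algebras. Positive operators $\A \to \B$ between $C^*$-algebras inherit this property from their majorants iff $\A$ is of type $I$ or $\B$ is compact. Positive operators $\A_\star \to \B_\star$ inherit it iff $\A$ is finite of type $I$, or $\B$ is of type $I$. In the completely positive order, it is inherited between any two preduals. We then show that amenability of the algebra and complete positivity of the operator do not restore the commutative theory. The hyperfinite $II_1$ factor carries a unital, trace preserving, completely positive map which is weakly compact, and is dominated by arbitrarily small perturbations of rank $1$ operators, although none of its powers is Dunford-Pettis on $L_1$ or compact on $L_2$. The construction uses iterated Dehn fillings of hyperbolic groups.
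\end{abstract}

\maketitle

\section{Preliminaries}\label{sec:first}

\subsection{Introduction}\label{ss:intro}

The ordered spaces in this paper are $C^*$-algebras, preduals of von Neumann algebras, and non-commutative $L_p$ spaces, with their usual cones. For operators between them, $T \leq S$ means that $S-T$ is positive, and $T \leq_c S$ means that $S-T$ is completely positive. A map between preduals is called completely positive if its adjoint is. An operator $T$ is \emph{Dunford-Pettis} if $\|Tx_n\| \to 0$ whenever $x_n \to 0$ weakly.

The \emph{Domination Problem} asks which properties of $S$ pass to $T$ when $0 \leq T \leq S$. For Banach lattices there are two basic answers. Dodds and Fremlin \cite{DF} proved that compactness is inherited if the range and the dual of the domain are order continuous. Kalton and Saab \cite{KS} proved that being Dunford-Pettis is inherited if the range is order continuous. Converses are given in \cite{Wi}.

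Less is known for operator algebras. Completely positive versions of the Dodds-Fremlin Theorem were obtained by Neuhardt \cite{Neu}, and by Dodds and de Pagter \cite{DdP}. Oikhberg and Spinu \cite{OS} began a systematic study of the usual order. They showed that compactness is inherited for operators $\A \to \B$ between $C^*$-algebras iff $\A$ is scattered or $\B$ is \emph{compact} (a $c_0$ sum of algebras of compact operators). They also settled the case of weak compactness for operators on $C^*$-algebras. For Dunford-Pettis operators, their result covers Schur multipliers on the trace class \cite[Theorem 2.4.1]{OS}.

Our main results appear in Section \ref{sec:main}. In Subsection \ref{ss:predual}, we prove that the Kalton-Saab Theorem holds for operators $\A_\star \to \B_\star$ precisely when $\A$ is finite of type $I$, or $\B$ is of type $I$ (Theorem \ref{thm:predual}). For the order $\leq_c$, it holds with no restrictions (Theorem \ref{thm:cp}). In Subsection \ref{ss:C*}, we show that it holds for $C^*$-algebras precisely when the domain is of type $I$, or the range is compact (Theorem \ref{thm:C*}).

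The basic counterexample in these theorems is a projection onto a spin factor, which is far from being completely positive. Completely positive counterexamples are easy to find on free group algebras, which are far from being amenable. One might therefore expect completely positive maps on the hyperfinite $II_1$ factor $\R$ to behave classically. Subsection \ref{ss:R} contains our deepest result, which shows that they do not (Theorem \ref{thm:R}). We construct a \emph{channel} (a unital, trace preserving, completely positive map) on $\R$ which violates the Dunford-Pettis Theorem on weakly compact operators on $L_1$. The same channel violates the perturbative forms of the Dodds-Fremlin and Kalton-Saab Theorems.

The tools are prepared in the rest of Section \ref{sec:first}. Subsection \ref{ss:criterion} gives a criterion for being Dunford-Pettis. Subsections \ref{ss:mult} and \ref{ss:fill}, on multipliers and on Dehn fillings, are needed only for Theorem \ref{thm:R}. Section \ref{sec:misc} records what remains open.

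Several ideas are borrowed. Theorem \ref{thm:cp} uses the Radon-Nikodym approach to completely positive domination (compare \cite{Arv}, \cite{Neu}, \cite{DdP}). The spin projection comes from \cite{ES}. Groups with compatible retractions, made finite one rank at a time, appear in \cite{JS}. We control them using the filling theory of \cite{AGM}, \cite{GM}, \cite{Wise}, and the averaging argument of Powers \cite{Pow}. Mod $2$ homology covers are used as in \cite{AGS}. Deducing convergence of norms from rapid decay is a known device, see e.g. \cite{LM}. Haagerup's inequality and damping factors have been used to build finite dimensional channels with large additivity violations \cite{Wan}, \cite{SG}. In our problem, infinitely many singular values of a single channel must stay away from zero.

We denote duals, preduals and Banach adjoints by $\star$, and normalized traces by $\tau$. If a von Neumann algebra $\A$ is not of type $I$, then there are normal completely positive contractions $\R \to \A \to \R$ whose composition is the identity (see \cite{MN}, or the proof of \cite[Proposition 1.5.3]{OS}). If $\A$ is not finite, the same is true with $B(\ell_2)$ in place of $\R$. Thus, counterexamples on $L_1(\R)$ or on the trace class can be transported to $\A_\star$.

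\subsection{Dunford-Pettis operators on preduals}\label{ss:criterion}

Let $\A$ and $\B$ be von Neumann algebras, with $\A$ acting in standard form on $H$. Put $\omega_{\xi,\eta}(x) = \langle x\xi,\eta\rangle$. For a positive $T : \A_\star \to \B_\star$, write $T(\xi,\eta) = T\omega_{\xi,\eta}$. If $y \in \B_+$, the Cauchy-Schwarz Inequality gives
\begin{equation}\label{eq:CS}
|T(\xi,\eta)(y)|^2 \leq T(\xi,\xi)(y) \, T(\eta,\eta)(y).
\end{equation}

\begin{lemma}\label{lem:criterion}
A positive operator $T : \A_\star \to \B_\star$ is Dunford-Pettis iff the map $H \to \B_\star : \xi \mapsto T(\xi,\eta)$ is compact for every $\eta \in H$.
\end{lemma}

\begin{proof}
Necessity follows from the reflexivity of $H$. Conversely, let $K \subset \A_\star$ be weakly compact. By Akemann's criterion \cite[Theorem III.5.4]{Tak}, there is $\eta \in H$ with the following property. For any $\vr > 0$ there is $C$ so that
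$$
|f(x)| \leq C\|x\eta\| + C\|x^*\eta\| + \vr\|x\| \qquad (f \in K, \ x \in \A).
$$
By the Hahn-Banach Theorem, each $f \in K$ is within $\vr$ of $\omega_{\eta,\xi_1} + \omega_{\xi_2,\eta}$, for some $\xi_1,\xi_2$ of norm at most $C$. As $T(\eta,\xi_1) = T(\xi_1,\eta)^*$, the set $T(K)$ is totally bounded.
\end{proof}

\begin{lemma}\label{lem:corner}
Suppose $T$ is a positive contraction, $\|\eta\| \leq 1$, $q \in \B$ is a projection, and $b = bq \in \B$. If $b^\#$ is either $b$ or $b^*$, then, for any $s > 0$,
$$
|T(\xi,\eta)(b^\#)|^2 \leq 4\big(s\|\xi\|^2 + T(\xi,\xi)(bb^*)\big)\big(1 + s^{-1}T(\eta,\eta)(bb^*)\big).
$$
\end{lemma}

\begin{proof}
Let $y = s^{1/2}q + s^{-1/2}bb^*$. For $|z| = 1$, put
$$
y_z = (s^{1/4}q + zs^{-1/4}b)(s^{1/4}q + zs^{-1/4}b)^* = y + zb + \bar z b^* .
$$
Then $0 \leq y_z \leq 2y$, while $b$ and $b^*$ are the averages of $\bar z y_z$ and $z y_z$ over the circle. Now apply \eqref{eq:CS} to $y_z$.
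\end{proof}

\subsection{Multipliers on group algebras}\label{ss:mult}

All groups are countable and discrete. For $x \in \C\Gamma$, we write $\|x\|$ for the norm in the regular representation $\lambda$, and $\|x\|_u$ for the norm in the full $C^*$-algebra. The norms $\|x\|_p$ refer to the canonical trace on the von Neumann algebra $L(\Gamma)$. The space of elements supported on $\Omega \subset \Gamma$ is denoted by $\C\Omega$. If $\phi$ is a function on $\Gamma$, then $\phi \cdot x$ is the pointwise product. Positive definite functions are normalized by $\phi(1) = 1$, so that $x \mapsto \phi\cdot x$ is a channel. A number $\theta \in (0,1)$ is fixed throughout.

Suppose $\Gamma$ has an integer valued length function $|\cdot|$, with balls $B_r$. The balls may be infinite, and their subsets are called \emph{bounded}. We say that $\Gamma$ has \emph{rapid decay} (\emph{RD}) if there is a polynomial $p$ so that $\|y\| \leq p(r)\|y\|_2$ for $y \in \C B_r$. Hyperbolic groups have RD for the word length \cite{dlH}. For any operators $c_g$, we have the elementary inequality
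\begin{equation}\label{eq:abs}
\Big\|\sum_g \lambda(g)\otimes c_g\Big\| \leq \Big\|\sum_g \|c_g\|\lambda(g)\Big\| .
\end{equation}
Hence a product of two groups with RD has RD, for the sum of the lengths.

Let $\Lambda = Q * F$, where $Q$ is finite, and $F$ is free on a given basis, possibly infinite. Each $\gamma \in \Lambda$ has a unique normal form $q_0s_1q_1\cdots s_mq_m$. Here the \emph{syllables} $q_i$ belong to $Q$, the \emph{letters} $s_i$ are basis elements or their inverses, and $s_iq_is_{i+1} \neq 1$. Put $|\gamma| = m$, and let $\kappa : \Lambda \to Q$ be the retraction killing $F$. If $\beta$ is positive definite on $Q$, then
$$
(\beta * \theta)(\gamma) = \theta^m \beta(q_0)\cdots\beta(q_m)
$$
is positive definite on $\Lambda$, by \cite{Haa} and \cite{Boz}. The next lemma is a variant of the inequalities of \cite{Haa}, \cite{Buc}. Its constant does not involve the size of $Q$.

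\begin{lemma}\label{lem:free}
Suppose $h : V \to Q$ is a homomorphism, $\Sigma \subset V$, and $\|x\| \leq K\|x\|_2$ for $x \in \C\Sigma$. If $y \in \C(V\times\Lambda)$ is supported on
$$
\{(v,\gamma) : v \in \Sigma, \ |\gamma| = m, \ h(v) = \kappa(\gamma)\},
$$
then $\|y\| \leq (m+1)K\|y\|_2$. In particular (take $V = \Sigma = Q$), $\Lambda$ has RD.
\end{lemma}

\begin{proof}
Let $\Lambda_k$ consist of the elements of length $k$ whose last syllable is $1$. For $\sigma \in \Lambda_k$, define $L_\sigma$ on $\ell_2(\Lambda)$ by $L_\sigma\delta_z = \delta_{\sigma z}$ if $|\sigma z| = k + |z|$, and $L_\sigma\delta_z = 0$ otherwise. For fixed $k$, these are contractions with orthogonal ranges. For each $0 \leq k \leq m$, an element $\gamma$ of length $m$ is uniquely written as $\sigma q\zeta^{-1}$, with $\sigma \in \Lambda_{m-k}$, $q \in Q$, and $\zeta \in \Lambda_k$. The operator $L_\sigma\lambda(q)L_\zeta^*$ takes $\delta_z$ to $\delta_{\gamma z}$ if exactly $k$ letters of $\gamma$ cancel in $\gamma z$, and to $0$ otherwise. So $\lambda(\gamma)$ is the sum of these $m+1$ operators. Consequently,
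$$
\|y\| \leq \sum_{k=0}^m \Big(\sum_{\sigma \in \Lambda_{m-k},\, \zeta\in\Lambda_k} \Big\|\sum_{v,q} y(v,\sigma q\zeta^{-1})\,\lambda(v)\otimes\lambda(q)\Big\|^2\Big)^{1/2}.
$$
In the innermost sum, $v$ determines $q$. By \eqref{eq:abs}, the norm of that sum is at most $K$ times the $\ell_2$ norm of its coefficients.
\end{proof}

We shall change a group repeatedly, while keeping track of the quantity
$$
\err(\phi,a,\Omega) = \sup\big\{ \big\|a\big((\phi\one_{\Gamma\setminus\Omega})\cdot x\big)a^*\big\| : x \in \C\Gamma, \ \|x\| \leq 1 \big\}.
$$
It is the error made by truncating $\phi$ to $\Omega$, after damping by $a \in \C\Gamma$.

Suppose $\Gamma$ has RD, and $\phi$ is positive definite on $\Gamma$. Consider homomorphisms $\pi_n : \Gamma \to \Gamma_n$, positive definite functions $\phi_n$ on $\Gamma_n$, and elements $b_n \in \C\Gamma_n$ with $\|b_n\|_u \leq 1$ and $\|b_n - 1\|_2 \to 0$. We call this sequence an \emph{$\vr$-approximation} of $(\Gamma,\phi)$ if the following three conditions hold.
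\begin{itemize}
\item[(A1)] For each $r$, $\pi_n$ is injective on $B_r$ for large $n$, and $\phi_n\circ\pi_n \to \phi$ uniformly on $B_r$.
\item[(A2)] There are constants $C_r$ and a polynomial $p$ so that, for each $r$ and all large $n$,
$$
\|\pi_n y\| \leq C_r\|y\|_2, \qquad \|b_n\pi_n y\| \leq p(r)\|y\|_2 \qquad (y \in \C B_r).
$$
\item[(A3)] There are $r_0$ and $C$ so that, for all large $n$,
$$
\|\phi_n\cdot x\| \leq \vr\|x\| + C\|\one_{\pi_nB_{r_0}}\cdot x\|_2 \qquad (x \in \C\Gamma_n).
$$
\end{itemize}

\begin{lemma}\label{lem:transfer}
Any $\vr$-approximation has the following properties.
\begin{enumerate}
\item Given $r$ and $\eta > 0$, for all large $n$ we have $\|b_n\pi_n y\| \leq (1+\eta)\|y\|$ on $\C B_r$.
\item If $a \in \C\Gamma$, $\|a\|_u \leq 1$, and $\Omega$ is bounded, then
$$
\limsup_n \err(\phi_n, b_n\pi_n(a), \pi_n\Omega) \leq \err(\phi,a,\Omega) + 2\vr .
$$
\end{enumerate}
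\end{lemma}

\begin{proof}
(1) Fix $k$. As $b_n$ is a contraction, Jensen's Inequality and (A2) give, for large $n$,
$$
\|b_n\pi_ny\|^{2k} \leq \big\|b_n\pi_n\big((yy^*)^k\big)b_n^*\big\| \leq p(2kr)\|y\|^{2k} \qquad (y \in \C B_r).
$$
It remains to choose $k$ so that $p(2kr) \leq (1+\eta)^{2k}$.

(2) Fix $\eta > 0$, and $r \geq r_0$ with $\Omega \subset B_r$. By RD, we may assume that $\|y\| \leq C_r\|y\|_2$ on $\C B_r$ as well. Choose a real polynomial $P$ so that $|sP(s^2)| \leq 1$ and $s^2P(s^2) \geq s - \eta$ for $0 \leq s \leq C_r$. Put $r' = (2\deg P + 1)r$. For large $n$, consider the convex set
$$
K_n = \{z \in \C B_{r'} : \|z\| \leq 1, \ \|\pi_nz\| \leq 1\}.
$$
Let $x \in \C\Gamma_n$ be a contraction. If $f \in \C B_r$ and $\|f\|_2 \leq 1$, then $z = fP(f^*f)$ lies in $K_n$. Since $\pi_n$ is injective on $B_{r'}$,
$$
\langle z,f\rangle = \langle \pi_nz,\pi_nf\rangle \geq \|\pi_nf\|_1 - \eta \geq |\langle x,\pi_nf\rangle| - \eta .
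$$
By the separation theorem in $\ell_2(B_r)$, there is $z \in K_n$ for which $x' = x - \pi_nz$ satisfies $\|\one_{\pi_nB_r}\cdot x'\|_2 \leq 2\eta$. Also, $\|x'\| \leq 2$.

Write $\phi_n' = \phi_n\one_{\Gamma_n\setminus\pi_n\Omega}$ and $\phi' = \phi\one_{\Gamma\setminus\Omega}$. By (A2) and (A3),
$$
\|\phi_n'\cdot x'\| \leq 2\vr + 2(C + C_r)\eta .
$$
By (A1) and (A2), $\|\phi_n'\cdot\pi_nz - \pi_n(\phi'\cdot z)\| \to 0$, uniformly over $z \in K_n$. Finally, $y = a(\phi'\cdot z)a^*$ is supported in a ball independent of $n$ and $z$. By part (1), $\|b_n\pi_n(y)b_n^*\| \leq (1+\eta)\err(\phi,a,\Omega)$ for large $n$. Add these estimates, and let $\eta \to 0$.
\end{proof}

\subsection{Dehn fillings}\label{ss:fill}

We first state the results we need from geometric group theory. Call a group \emph{special hyperbolic} if it is word hyperbolic and virtually compact special. The definition of the latter property plays no role below. Finite groups and finitely generated free groups are special hyperbolic. In a special hyperbolic group, every quasiconvex subgroup is closed in the profinite topology \cite{HW}. In particular, the group is residually finite. For a finitely generated group $P$, let $P^{(n)}$ be the intersection of its subgroups of index at most $n$. This is a characteristic subgroup of finite index.

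Suppose $W$ is special hyperbolic, and $\mathcal P$ is a finite family of infinite proper quasiconvex subgroups. Assume that $\mathcal P$ is \emph{almost malnormal}: if $P \cap gP'g^{-1}$ is infinite, then $P = P'$ and $g \in P$. The \emph{cusped space} $X$ is a locally finite hyperbolic graph, obtained from a Cayley graph of $W$ by attaching a horoball to each coset $gP$. This horoball has vertex set $gP\times\{0,1,2,\ldots\}$ and stabilizer $gPg^{-1}$. The second coordinate of a vertex is its \emph{depth}, and $(h,k)$ is adjacent to $(h,k+1)$. See \cite{AGM}, \cite{GM} for details.

Let $W_n$ be the quotient of $W$ by the normal closure of $\bigcup_{P \in \mathcal P}P^{(n)}$, and let $X_n$ be the quotient of $X$ by the same group. Denote both quotient maps by $\pi_n$. We call a quasiconvex subgroup $A \subset W$ \emph{tame} if $gP \subset A$ whenever $P \in \mathcal P$ and $A \cap gPg^{-1}$ is infinite. Let $Y_A$ be the union of $A$ with the horoballs attached to the cosets $gP \subset A$.

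\begin{theorem}\label{thm:quoted}
In this situation, the following statements hold for large $n$.
\begin{enumerate}
\item $W_n$ is special hyperbolic.
\item $X_n$ is $\delta$-hyperbolic, with $\delta$ independent of $n$. Any prescribed ball about $1$ in $X$ is mapped isometrically onto the corresponding ball of $X_n$.
\item Let $A$ be tame. Then $\pi_nA$ is quasiconvex in $W_n$, and the geodesics of $X_n$ with endpoints in $\pi_nA$ stay within $\delta_A$ of $\pi_nY_A$, with $\delta_A$ independent of $n$. Any prescribed $g \notin A$ satisfies $\pi_ng \notin \pi_nA$. If $A$ contains no coset $gP$, then $\pi_n$ is injective on $A$.
\end{enumerate}
\end{theorem}

Part (1) is Wise's Malnormal Special Quotient Theorem \cite{Wise}, see also \cite{AGM2}. Part (2) is \cite[Theorem 2.1 and Proposition 2.2]{GM}. Part (3) goes back to \cite[Section 4]{AGM}. For groups with torsion, see \cite[Lemma 3.7 and Propositions 4.5--4.7]{GM}. These results apply because $A$ is relatively quasiconvex \cite{Hru}, and tameness makes every filling an $A$-filling. We allow $\mathcal P = \emptyset$, in which case the theorem is trivial.

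\begin{lemma}\label{lem:ray}
Suppose $A_1,\ldots,A_k$ are tame, $g_1,\ldots,g_k \in W$, and $c > 0$. Suppose that, along a sequence $n \to \infty$, there are geodesics in $X_n$ starting at $1$, with lengths tending to infinity, which stay within $c$ of each set $\pi_n(g_iY_{A_i})$. Then $\bigcap_i g_iA_ig_i^{-1}$ is infinite.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:quoted}, a given ball about $1$ in $X$ is eventually identified with a ball of $X_n$, in such a way that $g_iY_{A_i}$ corresponds to $\pi_n(g_iY_{A_i})$. By local finiteness, we obtain a geodesic ray in $X$ which stays within $c$ of each $g_iY_{A_i}$.

If the ray eventually has depth greater than $c$, then it ends in one horoball. This horoball belongs to every $g_iY_{A_i}$, so its stabilizer lies in the intersection. Otherwise, infinitely many $z \in W$ are within $4c$ of every coset $g_iA_i$. By local finiteness, there are $u_1,\ldots,u_k$ so that $zu_i \in g_iA_i$ for all $i$, and for infinitely many $z$. For any two such elements $z,z'$, the intersection contains $z'z^{-1}$.
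\end{proof}

\begin{lemma}\label{lem:intersect}
Suppose $A$ and $A'$ are tame. For large $n$, if $\bar g \in W_n$ and $\pi_nA \cap \bar g(\pi_nA')\bar g^{-1}$ is infinite, then $\bar g \in \pi_n(AgA')$ for some $g$ such that $A \cap gA'g^{-1}$ is infinite.
\end{lemma}

\begin{proof}
Let $h$ be a very long element of the intersection. Apart from end segments of length independent of $h$, the geodesic $[1,h]$ stays within $2\delta$ of $[\bar g,h\bar g]$. The horoballs of $X_n$ are attached to finite cosets, so $[1,h]$ visits $W_n$ at intervals bounded independently of $h$. We thus find a geodesic of length $n$, starting at some $z \in W_n$, which stays within $c = \delta_A + \delta_{A'} + 2\delta$ of both $\pi_nY_A$ and $\bar g\pi_nY_{A'}$. Then $z \in \pi_n(Au) \cap \bar g\pi_n(A'u')$ for some $u,u' \in W$ within $2c$ of $1$ in $X$. Hence $\bar g \in \pi_n(AgA')$, where $g = uu'^{-1}$.

If the lemma fails for infinitely many $n$, we may assume that $u$ and $u'$ do not depend on $n$. Translate the geodesics by $z^{-1}$. Lemma \ref{lem:ray} shows that $u^{-1}Au \cap u'^{-1}A'u'$ is infinite. So is $A \cap gA'g^{-1}$, a contradiction.
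\end{proof}

Now let $F(E)$ be the free group on a finite set $E$. For $I \subset E$, let $\ret_I$ be the retraction killing $E\setminus I$. A quotient $W$ of $F(E)$ is \emph{admissible} if all these retractions, and all permutations of $E$, descend to $W$. Let $W_I$ be the subgroup generated by $I$. It is the fixed point set of $\ret_I$, hence $W_I \cap W_J = W_{I\cap J}$. Define
$$
\psi(w) = \mathbb P(w \in W_I),
$$
where $I$ contains each point of $E$ independently, with probability $\theta$. This function is positive definite, being an average of indicators of subgroups.

We say that $W$ has \emph{level $r$} if it is admissible and special hyperbolic, $W_I$ is finite for $|I| \leq r$, and
\begin{equation}\label{eq:M}
|W_I \cap gW_Jg^{-1}| = \infty \quad\Longrightarrow\quad g \in W_IW_J .
\end{equation}
The group $F(E)$ has level $0$, as can be seen from its Cayley tree. A subgroup of $W$ is \emph{$\ell$-transverse} if it is quasiconvex, and has finite intersection with every conjugate of every $W_I$ with $|I| \leq \ell$.

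\begin{proposition}\label{prop:fill}
Suppose $W$ has level $r < |E|$. Then there are quotient maps $\pi_n : W \to W_n$ and a finite set $Z \subset W$ so that, for large $n$, $W_n$ has level $r+1$, and the following statements hold.
\begin{enumerate}
\item On any prescribed finite set, $\pi_n$ is injective and $\psi\circ\pi_n = \psi$. Any prescribed finite quotient of $W$ factors through $\pi_n$.
\item For any Hilbert space $H$, and any $x \in \C W_n\otimes B(H)$ whose coefficients vanish on $\pi_nZ$, we have $\|\psi\cdot x\| \leq 2\theta^{(r+1)/2}\|x\|$.
\item If $A$ is a prescribed $\ell$-transverse subgroup, with $r < \ell < |E|$, then $\pi_n$ is injective on $A$, and $\pi_nA$ is $\ell$-transverse.
\end{enumerate}
\end{proposition}

The important point in (2) is that $Z$ does not depend on $n$.

\begin{proof}
Let $\mathcal P$ consist of the infinite groups $W_J$ with $|J| = r+1$, and define $W_n$ as above. The retraction $\ret_I$ fixes $W_J^{(n)}$ if $J \subset I$. Otherwise it kills $W_J^{(n)}$ for large $n$, since $W_{I\cap J}$ is finite. Thus $W_n$ is admissible, and its subgroups $W_{n,I} = \pi_nW_I$ are finite for $|I| \leq r+1$. A given finite quotient of $W$ factors through $W_n$ for large $n$.

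If $r+1 = |E|$, then $W_n$ is finite, and (1) follows from residual finiteness. Part (3) is void. Part (2) holds with $Z = \bigcup_{I\neq E}W_I$, because $\psi = \theta^{|E|}$ outside of $\pi_nZ$.

Assume $r+1 < |E|$. Each $W_I$ is a retract, hence quasiconvex. Suppose $|J| = r+1$, and $W_I \cap gW_Jg^{-1}$ is infinite. By \eqref{eq:M}, this group is conjugate to $W_{I\cap J}$. Therefore $J \subset I$, and $gW_J \subset W_I$. So $\mathcal P$ is almost malnormal, and every $W_I$ is tame. The group $A$ of (3) is tame as well, and contains no coset $gP$. Theorem \ref{thm:quoted} and Lemma \ref{lem:intersect} now show that $W_n$ has level $r+1$, and that (1) and (3) hold. For the assertion about $\psi$, recall that $w \in W_I$ iff $\ret_Iw = w$.

We turn to (2). Let $d$ be the metric of $X_n$. For each $I$, choose a nearest point map $p_I : W_n \to W_{n,I}$ satisfying $p_I(hg) = hp_I(g)$ for $h \in W_{n,I}$. We claim that there is $\rho$ so that, for all large $n$ and all $g \in W_n$,
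\begin{equation}\label{eq:overlap}
\mathbb P\big(d(1,p_Ig) > \rho\big) \leq \theta^{r+1}.
\end{equation}
This inequality holds whenever the sets $I$ in question have $r+1$ points in common. So, if the claim fails, there is a family $\mathcal I$ of subsets of $E$ with $|\bigcap\mathcal I| \leq r$, and there are $g_n \in W_n$, so that $d(1,p_Ig_n) \to \infty$ for all $I \in \mathcal I$, along a sequence $n \to \infty$. As $d(g_n,p_Ig_n) \leq d(g_n,1)$, the Gromov product of $g_n$ and $p_Ig_n$ at $1$ is at least $d(1,p_Ig_n)/2$. Hence longer and longer initial segments of $[1,g_n]$ stay within $4\delta$ of each $[1,p_Ig_n]$, and so within a fixed distance of each $\pi_nY_{W_I}$. By Lemma \ref{lem:ray}, $W_{\bigcap\mathcal I}$ is infinite. This contradiction proves \eqref{eq:overlap}.

Let $Z$ consist of the elements of $W$ within $2\rho$ of $1$ in $X$. Let $e_I$ be the projection of $\ell_2(W_n)\otimes H$ onto the vectors supported on $\{g : d(1,p_Ig) > \rho\}$. If $h \in W_{n,I}$, and both $p_Ig$ and $p_I(hg)$ are within $\rho$ of $1$, then $d(1,h) \leq 2\rho$. Thus, for $x$ as in (2), the element $x_I = \one_{W_{n,I}}\cdot x$ satisfies $e_I^\perp x_Ie_I^\perp = 0$. Also, $\|x_I\| \leq \|x\|$ and $\psi\cdot x = \E x_I$. By \eqref{eq:overlap}, $\E e_I \leq \theta^{r+1}$. For unit vectors $\xi$ and $\eta$, we conclude that
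$$
|\langle(\psi\cdot x)\xi,\eta\rangle| \leq \|x\|\,\E\big(\|e_I\xi\| + \|e_I\eta\|\big) \leq 2\theta^{(r+1)/2}\|x\| .
$$
\end{proof}

Suppose a finite group $\bar V$ acts on $E$, and $U = W\rtimes\bar V$. We extend $\psi$ to $U$ by $\psi(w,v) = \psi(w)$. Since $\psi$ is $\bar V$-invariant, the extension is positive definite. Parts (1) and (2) remain true for the maps $U \to W_n\rtimes\bar V$, with $(\bar V\cdot Z)\times\bar V$ in place of $Z$. Indeed, the regular representation realizes $\C(W_n\rtimes\bar V)$ as an algebra of matrices over $\C W_n$, on which $\psi$ acts entrywise.

\section{Main results on majorization}\label{sec:main}

\subsection{Operators between preduals}\label{ss:predual}

The two orders give different answers.

\begin{theorem}\label{thm:predual}
For von Neumann algebras $\A$ and $\B$, the following are equivalent:
\begin{enumerate}
\item $\A$ is finite and of type $I$, or $\B$ is of type $I$.
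\item If $0 \leq T \leq S : \A_\star \to \B_\star$, and $S$ is Dunford-Pettis, then so is $T$.
\end{enumerate}
When (1) fails, there is a counterexample with $S$ of rank $1$.
\end{theorem}

\begin{theorem}\label{thm:cp}
Suppose $\A$ and $\B$ are arbitrary von Neumann algebras, and $0 \leq_c T \leq_c S : \A_\star \to \B_\star$. If $S$ is Dunford-Pettis, then so is $T$.
\end{theorem}

\begin{proof}
Let $S^\star(y) = V^*\pi(y)V$ be the minimal Stinespring representation of $S^\star : \B \to B(H)$. By \cite[Theorem 1.4.2]{Arv}, $T^\star(y) = V^*d\pi(y)V$ for some positive $d \in \pi(\B)'$. So $T(\xi,\eta)(y) = \langle\pi(y)V\xi, dV\eta\rangle$. By minimality, $dV\eta$ is within $\vr$ of a finite sum $\sum_i\pi(b_i)V\eta_i$. Then
$$
\Big|T(\xi,\eta)(y) - \sum_i S(\xi,\eta_i)(b_i^*y)\Big| \leq \vr\|V\|\|\xi\|\|y\| .
$$
Hence $\xi \mapsto T(\xi,\eta)$ is a norm limit of compact operators, and Lemma \ref{lem:criterion} applies.
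\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:predual}]
$(1) \Rightarrow (2)$. Recall that a positive map with commutative domain or range is completely positive. Suppose $\A = M_k(\mathcal C)$, with $\mathcal C$ commutative. For each positive functional $h$ on $M_k$, Theorem \ref{thm:cp} applies to the restrictions of $T$ and $S$ to $h\otimes\mathcal C_\star$. By linearity, $T$ is Dunford-Pettis. If $\B = M_k(\mathcal C)$, the same argument applies to the maps $f \mapsto (Tf)(h\otimes\cdot\,)$, with $h \in M_k$ positive.

If $\A$ is finite of type $I$, then it is a product of algebras $M_k(\mathcal C_k)$. In Lemma \ref{lem:criterion}, it suffices to consider a dense set of vectors $\eta$. We take those supported by finitely many factors, and use the previous paragraph.

Now let $\B$ be of type $I$. There is an increasing net of projections $q \uparrow \one$, so that each $q\B q$ is a finite sum of algebras $M_k(\mathcal C)$. Assume $\|S\| \leq 1$, and suppose $T$ is not Dunford-Pettis. By Lemma \ref{lem:criterion}, there are $c > 0$, a unit vector $\eta$, and a weakly null sequence of unit vectors $\xi_n$, so that the functionals $f_n = T(\xi_n,\eta)$ have norm greater than $6c$. By the first paragraph,
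\begin{equation}\label{eq:corners}
\lim_n \big\|f_n|_{q\B q}\big\| = 0 \quad\text{for every $q$ in the net.}
\end{equation}
As $S$ is Dunford-Pettis, we may also assume that $\sum_{i\neq j}\|S(\xi_i,\xi_j)\| \leq 1$.

By \eqref{eq:CS} and the normality of $T(\eta,\eta)$, we can fix $q$ so that every $f_n$ has norm at most $c$ on $q^\perp\B q^\perp$. For large $n$, there is then a contraction $b \in q^\perp\B q$ with $|f_n(b^\#)| > 2c$. After passing to a subsequence, the choice between $b^\# = b$ and $b^\# = b^*$ is the same for all $n$.

Put $q_1 = q$. Given $q_k$, use \eqref{eq:corners} to find a new index $n$ for which $f_n$ has norm less than $c$ on $q_k\B q_k$. For the corresponding $b$, normality of $f_n$ yields $q_{k+1} \geq q_k$ in the net, so that $b_k = (q_{k+1}-q_k)b$ satisfies $|f_n(b_k^\#)| > c$. After relabeling and adjusting phases, we have orthogonal projections $p_k$ and contractions $b_k = p_kb_kq$, with $f_k(b_k^\#) > c$.

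Fix $m$. Choose a set $I$ of $m$ indices with $\sum_{k\in I}T(\eta,\eta)(p_k) \leq m^{-2}$. For independent random signs $\epsilon_k$, put $\xi = \sum_{k\in I}\epsilon_k\xi_k$ and $b = \sum_{k\in I}\epsilon_kb_k$. Then $\E\,T(\xi,\eta)(b^\#) > cm$. Since $bb^* \leq m\sum_{k\in I}p_k$, we have $T(\eta,\eta)(bb^*) \leq 1/m$. Furthermore,
\begin{align*}
\E\,T(\xi,\xi)(bb^*) &\leq \E\,S(\xi,\xi)(bb^*) \\
&= \sum_{i,k \in I}S(\xi_i,\xi_i)(b_kb_k^*) + \sum_{i\neq j \in I}S(\xi_i,\xi_j)(b_ib_j^* + b_jb_i^*) \leq m+2 .
\end{align*}
Lemma \ref{lem:corner}, with $s = 1/m$, gives $c^2m^2 \leq 8(2m+2)$. This is false for large $m$.

$(2) \Rightarrow (1)$. Suppose (1) fails. As explained in Subsection \ref{ss:intro}, we may assume that $\B = \R$, and that $\A$ is $\R$ or $B(\ell_2)$. Let $(c_n)$ be anticommuting self-adjoint unitaries in the CAR algebra, which we view inside $\R$. They are orthonormal, have trace zero, and satisfy $\|\sum\alpha_nc_n\| = \|\alpha\|_2$ for real $\alpha$. If $\A = \R$, let
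$$
Tx = \tau(x)\one + \sum_n\tau(c_nx)c_n .
$$
For $x \geq 0$, the last sum has operator norm at most $\tau(x)$. So $0 \leq T \leq 2\tau(\cdot)\one$, while $T$ fixes the weakly null sequence $(c_n)$.

If $\A = B(\ell_2)$, define $T$ on matrix units by $TE_{ij} = c_ic_j$. The matrix $(\alpha_i\bar\alpha_j)$ is mapped to $vv^*$, where $v = \sum\alpha_ic_i$ satisfies $vv^* + v^*v = 2\|\alpha\|_2^2$. Thus $T$ extends to the trace class, and $0 \leq T \leq 2\operatorname{tr}(\cdot)\one$. The sequence $(E_{1n})$ is weakly null, but its image consists of unitaries.
\end{proof}

\subsection{Operators between $C^*$-algebras}\label{ss:C*}

Here type $I$ algebras play the role that scattered algebras play for compact operators.

\begin{theorem}\label{thm:C*}
For $C^*$-algebras $\A$ and $\B$, the following are equivalent:
\begin{enumerate}
\item $\A$ is of type $I$, or $\B$ is compact.
\item If $0 \leq T \leq S : \A \to \B$, and $S$ is Dunford-Pettis, then so is $T$.
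\end{enumerate}
When (1) fails, there is a counterexample with $S$ of rank $1$.
\end{theorem}

\begin{proof}
$(1) \Rightarrow (2)$. The operator $S$ fixes no copy of $c_0$, hence it is weakly compact \cite{Pf}. In particular, $u = S^{\star\star}\one$ belongs to $\B$, and $T$ maps positive contractions into $[0,u]$. If $\B$ is compact, then this interval is compact \cite[Proposition 1.3.3]{OS}, and so is $T$.

Suppose $\A$ is of type $I$. By \cite[Theorem 2.5.1]{OS}, $T$ is weakly compact. Testing against states of $\B$, we see that it suffices to prove the following. If $(x_n) \subset \A$ is a weakly null sequence of self-adjoint contractions, and $(f_n) \subset \A^\star_+$ is relatively weakly compact, then $f_n(x_n) \to 0$.

Subalgebras of $\A$ are of type $I$, so we may assume $\A$ is separable. The GNS representation of $\sum 2^{-n}f_n$ is quasi-equivalent to a direct integral $\pi = \int^\oplus\pi_t\,d\mu(t)$, where $\mu$ is a probability measure, and $\pi(\A)'' = \int^\oplus B(H_t)\,d\mu(t)$ \cite[Chapter 8]{Dix}. Choose measurable fields of finite rank projections $q_k(t) \uparrow \one$. For all $k$ and $t$, we have $\lim_n\|q_k(t)\pi_t(x_n)q_k(t)\| = 0$. By Egorov's Theorem, there are projections $e_k \in \pi(\A)''$, tending to $\one$ strongly, so that $\lim_n\|e_k\pi(x_n)e_k\| = 0$ for each $k$. By Akemann's criterion, $\lim_k\sup_nf_n(e_k^\perp) = 0$. The assertion now follows from
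$$
|f_n(x_n)| \leq \|f_n\|\,\|e_k\pi(x_n)e_k\| + 2\|f_n\|^{1/2}f_n(e_k^\perp)^{1/2}.
$$

$(2) \Rightarrow (1)$. Suppose (1) fails. By the theorem of Glimm and Sakai \cite[Section 6.7]{Ped}, a separable subalgebra $\A_0 \subset \A$ admits a $*$-homomorphism onto the CAR algebra. By the injectivity of $\R$, it extends to a completely positive map $\Theta : \A \to \R$. Let $(e_n)$ be an approximate unit of the kernel $J \subset \A_0$. Lift the unitaries $c_n$ from the previous proof to contractions $\tilde c_n \in \A_0$, and put $x_n = (\one - e_n)\tilde c_n$. Then $\Theta x_n = c_n$. As $\A_0^\star = J^\star\oplus J^\perp$, and $(c_n)$ is weakly null, $(x_n)$ is weakly null too.

By \cite[4.7.20]{Dix}, some $y \in \B_+$ has infinitely many spectral points in $(1,\infty)$. Functional calculus gives orthogonal positive elements $y_n$ of norm one, with $y_1 + \cdots + y_n \leq y$. Following \cite[Lemma 2.2.5]{OS}, define
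$$
Tx = \tau(\Theta x)y + \sum_n\tau(c_n\Theta x)y_n .
$$
The series converges, since its coefficients tend to zero. We have $0 \leq T \leq 2\tau(\Theta\,\cdot\,)y$, and $Tx_n = y_n$.
\end{proof}

\subsection{Weakly compact channels on the hyperfinite factor}\label{ss:R}

This subsection is devoted to the following result.

\begin{theorem}\label{thm:R}
For every $c \in (0,1)$ there is a channel $T$ on $\R$, positive semidefinite as an operator on $L_2(\R)$, with the following properties.
\begin{enumerate}
\item For every $\vr > 0$ there are a constant $C$, and a positive operator $R$ of norm at most $\vr$ on both $L_1(\R)$ and $\R$, so that
$$
0 \leq T \leq C\tau(\cdot)\one + R .
$$
\item On both $L_1(\R)$ and $\R$, the map $T$ is a norm limit of operators which are bounded from $L_1(\R)$ to $\R$. In particular, $T$ is weakly compact on both spaces.
\item There is an orthonormal sequence of unitaries $u_k \in \R$, so that $\tau(u_k^*T^mu_k) \geq c^m$ for all $k$ and $m$. Consequently, no power of $T$ is Dunford-Pettis on any $L_p(\R)$, $1 \leq p < \infty$.
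\end{enumerate}
\end{theorem}

For a commutative algebra, either of (1) and (2) excludes (3). For (2), this is the Dunford-Pettis Theorem. For (1), the Riesz decomposition puts $T$ within $\vr$ of an operator dominated by one of rank $1$, and the theorems of \cite{DF}, \cite{KS} apply.

\begin{corollary}\label{cor:finite}
For a finite von Neumann algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ is of type $I$.
\item Every weakly compact completely positive map on $\A_\star$ is Dunford-Pettis.
\item A completely positive map on $\A_\star$ is Dunford-Pettis whenever it has majorants arbitrarily close to the set of rank $1$ operators.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, then $\A_\star$ has the Dunford-Pettis Property \cite{Bun}, which gives (2). If $T$ has majorants as in (3), then $\|T^\star p_n\| \to 0$ for any projections $p_n \downarrow 0$. By Akemann's criterion, $T$ is weakly compact. So (2) implies (3). If $\A$ is not of type $I$, transport the channel of Theorem \ref{thm:R} to $\A_\star$.
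\end{proof}

The multiplier $\theta^{|\cdot|}$ on the free group with generators $t_1,t_2,\ldots$ has the properties we want, but its algebra is not amenable. We shall move the generators into a finite group one at a time, changing the group only far from the identity. Each change creates long elements on which the multiplier is no longer smoothing. Proposition \ref{prop:fill} makes their total contribution small. Each change also creates representations in which short words behave badly. These have small trace, and are suppressed by damping.

Let $F_j$ be the free group on $t_j,t_{j+1},\ldots$. A \emph{model of rank $j$} is a pair
$$
\Gamma = D\times(Q*F_j), \qquad \phi(d,\gamma) = \alpha(d,\kappa\gamma)\,(\beta*\theta)(\gamma),
$$
where $D$ and $Q$ are finite groups, and $\alpha$, $\beta$ are positive definite on $D\times Q$ and $Q$, respectively. For the length $|(d,\gamma)| = |\gamma|$, the group $\Gamma$ has RD. Note that $|\phi| \leq \theta^{|\cdot|}$, and $\phi(t_j) = \theta$.

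\begin{lemma}\label{lem:stage}
Suppose $(\Gamma,\phi)$ is a model of rank $j$, $a \in \C\Gamma$ satisfies $\|a\|_u \leq 1$, and $\Omega_1,\ldots,\Omega_j \subset \Gamma$ are bounded. Given $r$ and $\vr > 0$, there are a model $(\Gamma',\phi')$ of rank $j+1$, with finite groups $D'$ and $Q'$, a homomorphism $\pi : \Gamma \to \Gamma'$, and $b \in \C\Gamma'$ with $\|b\|_u \leq 1$ and $\|b-1\|_2 < \vr$, so that:
\begin{enumerate}
\item $\pi$ maps $D\times Q$ and $t_j$ into $D'\times Q'$, and $\pi t_k = t_k$ for $k > j$.
\item $\pi$ is injective on $B_r$, and $\|b\pi y\| \leq (1+\vr)\|y\|$ for $y \in \C B_r$.
\item $|\phi'\circ\pi - \chi\phi| < \vr$ on $B_r$, for a function $0 \leq \chi \leq 1$ with $\chi = 1$ on $D\times Q$, and $\chi(t_j) \geq \theta^2$.
\item $\err(\phi',b\pi(a),\pi\Omega_i) \leq \err(\phi,a,\Omega_i) + \vr$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t = t_j$, $F = F_{j+1}$, and $V = Q*\langle t\rangle$, so that $\Gamma = D\times(V*F)$. Let $\nu : V*F \to V$ be the retraction, and let $V_s = \{v \in V : |v| \leq s\}$. Fix $\ell \geq 2$ with $\sum_{i\geq\ell}8\theta^{i/2} < \vr/2$.

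\emph{Step 1: embedding $V$ at level $\ell$.}
Suppose $N \subset V$ is a normal subgroup of finite index. Let $E$ be the set $V/N$, on which the group $V/N$ acts by translation, and let $e \in E$ be the identity coset. Define a homomorphism
$$
\mu_N : V \to F(E)\rtimes(V/N), \qquad \mu_N(q) = (1,qN) \ \ (q \in Q), \qquad \mu_N(t) = (e,tN).
$$
Consider the graph with vertex set $V/NQ$ and edge set $E$, where $vN$ runs from $vNQ$ to $vtNQ$. It is the quotient by $N$ of the Bass-Serre tree of $V$. The first coordinate of $\mu_N(v)$ spells the image of the geodesic from $Q$ to $vQ$ in this tree, which has length $|v|$.

Choose $N$ with $N \cap V_\ell = \{1\}$. Then $N$ acts freely on the tree, and the quotient graph has no cycles of length at most $\ell$. In particular, $\mu_N$ is injective, and $|E| > \ell$. A non-trivial element of $\mu_N(N) \subset F(E)$ is conjugate to a cyclically reduced word spelling a closed path. Such a word involves more than $\ell$ different edges. So the finitely generated group $\mu_N(N)$ is $\ell$-transverse.

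Apply Proposition \ref{prop:fill} $\ell$ times. We obtain a group $W$ of level $\ell$, and an embedding
$$
\iota : V \to U = W\rtimes(V/N)
$$
with quasiconvex image. Moreover, $\psi\circ\iota = 1$ on $Q$, and $\psi(\iota t) \geq \theta$. By the last application of the proposition, there is a finite set $Z \subset U$ so that $\|\psi\cdot x\| \leq 2\theta^{\ell/2}\|x\|$ whenever $x \in \C U\otimes B(H)$ vanishes on $Z$.

We shall use such estimates in the following way. Let $\Gamma''$ be any group, let $\tilde\phi$ be positive definite on $U\times\Gamma''$, and let $x \in \C(U\times\Gamma'')$. If $x'$ is the part of $\tilde\phi\cdot x$ supported on $Z\times\Gamma''$, then
\begin{equation}\label{eq:split}
\|(\psi\tilde\phi)\cdot x\| \leq \|x'\| + 2\theta^{\ell/2}\|\tilde\phi\cdot x - x'\| \leq 2\theta^{\ell/2}\|x\| + 3\|x'\| .
\end{equation}

\emph{Step 2: moving $t$ out of the free product.}
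By \cite{LS}, every positive definite function on a finitely generated free group is a pointwise limit of positive definite functions which factor through finite quotients. The same holds for the virtually free group $V$: restrict a representation to a free subgroup of finite index, approximate, and induce. So there are normal subgroups $N_n \subset V$ of finite index, and positive definite functions $\beta_n^0$ on $V/N_n$, which converge on $V$ to $\beta*\theta$. We may assume that $N_n \subset \ker\kappa$, and $N_n \cap V_n = \{1\}$.

Reducing $\mu_{N_n}$ modulo commutators and squares gives a homomorphism
$$
h_n : V \to \Z_2^{E_n}\rtimes(V/N_n), \qquad E_n = V/N_n .
$$
Let $Q_n$ be its image. On $Q_n$, consider the positive definite function $\beta_n(w,vN_n) = \theta^{|w|}\beta_n^0(vN_n)$, where $|w|$ is the number of edges in $w$. If $|v| \leq n$, the first coordinate of $h_n(v)$ has exactly $|v|$ edges. Hence $\beta_n\circ h_n \to \beta*\theta^2$ pointwise. Furthermore,
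\begin{equation}\label{eq:decay}
|\beta_n| \leq \theta^s \quad\text{outside of } h_n(V_s), \qquad s \leq n .
\end{equation}
Indeed, suppose $h_n(v) = (w,vN_n)$, with $|w| \leq s$. The edge set $w$ contains no cycle, and its mod $2$ boundary is $N_nQ + vN_nQ$. So it is a simple path between these two vertices. Lifting it to the tree, we find $v' \in V_s$ with $h_n(v') = h_n(v)$.

The group $\{(\iota v,h_nv) : v \in V\}$ is a finite union of cosets of $\iota(\ker h_n)\times\{1\}$, and $\iota(\ker h_n)$ is quasiconvex in $U$. So this group is closed in the profinite topology of $U\times Q_n$. Choose a subgroup $H_n \subset U\times Q_n$ of finite index which contains it, and has the same intersection with $Z\times Q_n$. Let $q \mapsto \bar q$ be the homomorphism $Q_n \to Q$ induced by $\kappa$. Extend $h_n$ to a map $V*F \to Q_n*F$, and define
\begin{gather*}
\Gamma_n = D\times U\times(Q_n*F), \qquad \pi_n(d,\gamma) = (d,\iota\nu\gamma,h_n\gamma), \\
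\alpha_n(d,u,q) = \alpha(d,\bar q)\one_{H_n}(u,q), \qquad \phi_n(d,u,\gamma) = \alpha_n(d,u,\kappa\gamma)\,\psi(u)\,(\beta_n*\theta)(\gamma).
\end{gather*}
Put $\chi(d,\gamma) = \psi(\iota\nu\gamma)\theta^{k}$, where $k$ is the number of letters $t^{\pm1}$ in $\gamma$. This function is positive definite, and has the properties listed in (3). We claim that, with $b_n = 1$, we have a $4\theta^{\ell/2}$-approximation of $(\Gamma,\chi\phi)$.

An element of $B_r$ is built from at most $r$ letters of $F$, and at most $r+1$ elements of the finite set $V_r$. This gives (A1). Condition (A2) follows from Lemma \ref{lem:free} with $\Sigma = V_r$, and from the RD of $V$.

For (A3), apply \eqref{eq:split}, taking for $\tilde\phi$ the product of the factors of $\phi_n$ other than $\psi$. Let $\Sigma = \iota^{-1}(Z)$, and take $s$ with $\Sigma \subset V_s$. By the choice of $H_n$, the element $x'$ is supported on triples $(d,\iota v,\gamma)$ with $v \in \Sigma$ and $h_nv = \kappa\gamma$. Suppose $|\gamma| \leq s$, and all syllables of $\gamma$ lie in $h_n(V_s)$. Then $\gamma = h_n\tilde\gamma$, where $\tilde\gamma \in Q*F_j$ has length at most $r_0 = s^2+2s$. For $n \geq r_0+s$, the equality $h_n\nu\tilde\gamma = h_nv$ forces $\nu\tilde\gamma = v$. So the triple belongs to $\pi_nB_{r_0}$. For all other triples, \eqref{eq:decay} gives $|(\beta_n*\theta)(\gamma)| \leq \theta^{\max\{s,|\gamma|\}}$. By Lemma \ref{lem:free},
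\begin{equation}\label{eq:near}
\|x'\| \leq C(s+1)^2\|\one_{\pi_nB_{r_0}}\cdot x\|_2 + C\sum_{m\geq0}(m+1)\theta^{\max\{s,m\}}\|x\| ,
\end{equation}
where $C$ depends on neither $s$ nor $n$. Taking $s$ large proves the claim.

Fix a large $n$, and write $Q' = Q_n$, $\beta' = \beta_n$, $\alpha' = \alpha_n$, and $\Lambda = Q'*F$.

\emph{Step 3: making $U$ finite.}
We now have the group $D\times U\times\Lambda$, with the function
$$
\alpha'(d,u,\kappa\gamma)\,\psi(u)\,(\beta'*\theta)(\gamma).
$$
Here $\alpha'$ is positive definite, and depends on $u$ only through a finite quotient of $U$. The group has RD for the length $|u| + |\gamma|$, where $|u|$ is a word length. Suppose $U = W\rtimes(V/N)$, with $W$ of level $i-1 < |E|$. Let $\pi_n : U \to U_n$ and $Z \subset U$ be given by Proposition \ref{prop:fill}, and let $\pi_n$ act identically on $D\times\Lambda$. For large $n$, $\alpha'$ descends, and the same formula defines $\phi_n$ on $D\times U_n\times\Lambda$. We show that this yields a $4\theta^{i/2}$-approximation.

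Let $(f_\sigma)$ be an approximate unit of the kernel of $C^*(U) \to C^*_r(U)$. Then $\|(1-f_\sigma)y\|_u \to \|y\|$ for $y \in \C U$, uniformly on compact sets. Approximating $1-f_\sigma$, we find for each $k$ an element $b^{(k)} \in \C U$ so that
$$
\|b^{(k)}\|_u \leq 1, \qquad \|b^{(k)}-1\|_2 < 1/k, \qquad \|b^{(k)}y\|_u \leq 2\|y\|
$$
for all $y$ supported on the ball of radius $k$ in $U$. Put $b_n = \pi_nb^{(k_n)}$, where $k_n \to \infty$ so slowly that $\pi_n$ is injective on the support of $b^{(k_n)}-1$.

Condition (A1) follows from Proposition \ref{prop:fill}(1). For (A2), write $y \in \C B_r$ as $\sum_g y_g\otimes g$, with $g \in D\times\Lambda$ and $y_g \in \C U$. Once $k_n \geq r$, we have $\|b_n\pi_ny_g\| \leq 2\|y_g\|$. The second inequality of (A2) now follows from \eqref{eq:abs}, and the RD of $U$ and of $D\times\Lambda$. The first follows in the same way, since the balls of $U$ are finite. For (A3), use \eqref{eq:split}, with $U_n$, $\pi_nZ$, and $i$ in place of $U$, $Z$, and $\ell$. The element $x'$ is supported on $D\times\pi_nZ\times\Lambda$, and $Z$ does not depend on $n$. By Lemma \ref{lem:free}, \eqref{eq:near} holds again, with $r_0 = s + \max_{u\in Z}|u|$.

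Fix a large $n$, and repeat this step for $i = \ell+1,\ldots,|E|$. In the end $U$ is finite. With $D' = D\times U$, and $\alpha'\psi$ in the role of $\alpha$, we obtain a model of rank $j+1$.

\emph{Step 4: conclusion.}
Let $\pi$ be the composition of the finitely many homomorphisms chosen in Steps 2 and 3. It satisfies (1). Define $b$ recursively: if $(\pi',b')$ is followed by $(\pi'',b'')$, their composition is assigned the element $b''\pi''(b')$. Each homomorphism maps bounded sets to bounded sets. So, if each index is large enough in terms of the previous choices, (A1) and Lemma \ref{lem:transfer}(1) give (2), (3), and $\|b-1\|_2 < \vr$. Since $\chi$ is positive definite, $\err(\chi\phi,a,\Omega) \leq \err(\phi,a,\Omega)$ for any $\Omega$. By Lemma \ref{lem:transfer}(2), the total increase of each error can be kept below $\sum_{i\geq\ell}8\theta^{i/2} + \vr/2 < \vr$. This is (4).
\end{proof}

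\begin{proof}[Proof of Theorem \ref{thm:R}]
Choose $\theta \in (0,1)$ and $\eta \in (0,1/2)$ so that $\theta^{16}(1-2\eta)^4 > c$. We construct models $(\Gamma_j,\phi_j)$ of rank $j$, and elements $a_j \in \C\Gamma_j$ with $\|a_j\|_u \leq 1$. Start with $\Gamma_1 = F_1$, $\phi_1 = \theta^{|\cdot|}$, and $a_1 = 1$. Given the $j$-th model, let $p_j$ be its RD polynomial, and set
$$
K_j = \Big(4\sum_{r\geq0}p_j(r)\theta^r\Big)^2, \qquad \vr_j = \frac{1}{jK_j}.
$$
Choose $r_j \geq 1$ with $\sum_{r>r_j}p_j(r)\theta^r < \vr_j$, and let $\Omega_j \subset \Gamma_j$ be the ball of radius $r_j$. Then $\err(\phi_j,a_j,\Omega_j) < \vr_j$. Apply Lemma \ref{lem:stage} to $a_j$ and to the images of $\Omega_1,\ldots,\Omega_j$. This gives the next model, and we put $a_{j+1} = b\pi(a_j)$.

From now on, the connecting homomorphisms are suppressed. Take $r$ large and $\vr$ small enough in each application of the lemma. Then the following statements hold in $\Gamma_k$, for all $k > j$.
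\begin{enumerate}
\item[(i)] $\Omega_j$ embeds into $\Gamma_k$, and $\|a_{j+1}-a_j\|_2 < 2^{-j}\eta$.
\item[(ii)] $\err(\phi_k,a_k,\Omega_j) < \vr_j$.
\item[(iii)] $\|a_ky\| \leq 2\|y\|$ for $y \in \C\Omega_j$, and $|\phi_k| \leq 2\theta^{|\cdot|}$ on $\Omega_j$. The right hand sides are computed in $\Gamma_j$.
\item[(iv)] $|\phi_k(t_j)| > \theta^4$.
\end{enumerate}
Indeed, at each stage only finitely many inequalities have to be preserved, and each of them holds with room to spare.

Let $G$ be the direct limit of the groups $\Gamma_j$. The finite group $D_j\times Q_j$ lies in $\Omega_j$, so it embeds into $G$. By Lemma \ref{lem:stage}(1), $G$ is the increasing union of these finite groups. Thus $L(G)$ is hyperfinite. The elements $t_k$ are distinct in $G$, since they belong to $\Omega_1$. Let $\phi$ be the limit of the functions $\phi_k$ along a free ultrafilter. It is positive definite on $G$. By (i), the elements $a_k$ converge in $L_2$ to a contraction $a \in L(G)$, with $\|a-1\|_2 \leq \eta$. Define operators on $L(G)$ by
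$$
\Phi x = a(\phi\cdot x)a^*, \qquad \Phi_jx = a\big((\phi\one_{\Omega_j})\cdot x\big)a^* .
$$
We claim that
\begin{equation}\label{eq:limit}
\|\Phi - \Phi_j\|_{L_\infty\to L_\infty} \leq \vr_j, \qquad \|\Phi_j\|_{L_2\to L_\infty} \leq K_j^{1/2}.
\end{equation}
Any $x \in \C G$ is supported in one of the groups $D_i\times Q_i$, so it has the same norm in $G$ and in $\Gamma_k$, for $k \geq i$. By (i), the joint $*$-moments of $a_k$ and a fixed $y \in \C\Gamma_i$, computed in $\Gamma_k$, converge to those of $a$ and $y$ in $L(G)$. The operator norm is lower semicontinuous under convergence of moments. So (ii) and (iii) give \eqref{eq:limit} on $\C G$. The general case follows by the Kaplansky Density Theorem, and continuity in $L_2$.

The $L_2$ adjoint of $\Phi$ is $\Phi^\dagger x = \bar\phi\cdot(a^*xa)$. Put $\Psi = \Phi\Phi^\dagger$, and $\Psi_j = \Phi_j\Phi_j^\dagger = \Phi_j\Phi^\dagger$. These maps preserve adjoints, and are symmetric on $L_2$. The map $\Psi$ is completely positive, and contractive on $L_\infty$ and $L_1$. By \eqref{eq:limit} and duality, $\|\Psi - \Psi_j\| \leq \vr_j$ on both spaces, and $\|\Psi_j\|_{L_1\to L_\infty} \leq K_j$. We check that $T_0 = \Psi^2$ has the three required properties on $L(G)$.

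We have $\|T_0 - \Psi_j^2\| \leq 3\vr_j$ on $L_1$ and $L_\infty$, and $\|\Psi_j^2\|_{L_1\to L_\infty} \leq 2K_j$. This proves (2), because $\Psi_j^2$ factors through $L_2$.

For (1), take a positive $f \in L(G)$ of trace one. Let $u = \Psi f$, $v = \Psi_jf$, and $w = \min\{u,K_j\}$, defined by functional calculus. Let $e$ be the spectral projection of $u$ for $(K_j,\infty)$. As $v \leq K_j$,
$$
\|u-w\|_1 = \tau\big(e(u-K_j)\big) \leq \tau\big(e(u-v)\big) \leq \vr_j .
$$
Hence $\|w-v\|_1 \leq 2\vr_j$. If $u',v',w'$ arise in the same way from $f'$, then
$$
\tau(f'\,T_0f) = \tau(uu') \geq \tau(ww') \geq \tau(vv') - 4K_j\vr_j = \tau(f'\,\Psi_j^2f) - 4/j .
$$
So the operator $R_j = T_0 - \Psi_j^2 + (4/j)\tau(\cdot)\one$ is positive. Its norm on $L_1$ and $L_\infty$ is at most $7/j$. Since $\Psi_j^2 \leq 2K_j\tau(\cdot)\one$, we obtain $T_0 \leq 2K_j\tau(\cdot)\one + R_j$.

For (3), let $u_k = \lambda(t_k)$. By (iv), $|\langle\Phi u_k,u_k\rangle| \geq \theta^4(1-2\eta)$. Therefore,
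$$
\langle T_0u_k,u_k\rangle = \|\Psi u_k\|_2^2 \geq \|\Phi^\dagger u_k\|_2^4 \geq \theta^{16}(1-2\eta)^4 > c .
$$

It remains to normalize. Let $h = \one - T_0\one \geq 0$. If $h \neq 0$, add to $T_0$ the map $x \mapsto \tau(hx)h/\tau(h)$. The sum is a channel, it is positive semidefinite on $L_2$, and it retains (1), (2), and the last inequality. Embed $L(G)$ into $\R$ preserving the trace, and compose with the conditional expectation onto $L(G)$ to obtain $T$. The estimate for the powers of $T$ follows from Jensen's Inequality.
\end{proof}

\section{Miscellaneous remarks}\label{sec:misc}

\subsection{Exact domination of channels}\label{ss:open}

In Theorem \ref{thm:cp}, it is not enough for $T$ and $S$ to be completely positive. By Haagerup's inequality, the channel $x \mapsto \theta^{|\cdot|}\cdot x$ on the free group with infinitely many generators is bounded from $L_1$ to $L_\infty$. So it is dominated by a multiple of $\tau(\cdot)\one$, and it is not Dunford-Pettis. On $\R$, Theorem \ref{thm:R} gives such domination only up to an arbitrarily small error. We do not know whether the error can be removed.

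\subsection{Function spaces}\label{ss:function}

By interpolation, the operators $R$ of Theorem \ref{thm:R} are small on every $L_p(\R)$. Thus, on $L_2(\R)$, a channel with essential norm close to $1$ can have majorants of arbitrarily small essential norm. We have not determined the analogue of Theorem \ref{thm:predual} for general pairs of non-commutative function spaces.

\end{document}
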